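# Quasiminimality for variations of mixed Hodge structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the complex field, expanded by the periods of countably many admissible variations of mixed Hodge structures with coefficients in a countable field $k\subset\mathbb C$, is quasiminimal whenever $k\not\subset\mathbb R$. For real $k$ this fails already for elliptic curves.

## 1. Introduction

This paper determines the fields of coefficients for which the analogue of Zilber's quasiminimality conjecture holds for periods.

Let $\mathbb V$ be an admissible, graded-polarizable, integral variation of mixed Hodge structures of rank $r$ on a smooth irreducible affine variety $S\subset\mathbb C^m$. Its flat bundle $\mathcal V$ is algebraic, and we assume given an algebraic trivialization $\mathcal V=S\times\mathbb C^r$. Any quasi-projective base is covered by finitely many open sets of this kind. For a subfield $k\subset\mathbb C$, put
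$$\mathrm{Per}_k(\mathbb V)=\{(s,v)\in S\times\mathbb C^r:\ v\in\mathbb V_s\otimes_{\mathbb Z}k\}.$$
Given a collection $\mathscr V$ of such variations, let $\mathbb C_{\mathscr V,k}$ be the field $(\mathbb C,+,\cdot)$ expanded by the relations $\mathrm{Per}_k(\mathbb V)$, $\mathbb V\in\mathscr V$. A structure on $\mathbb C$ is *quasiminimal* if every subset of $\mathbb C$ definable in it with parameters is countable or has countable complement.

**Theorem 1.1.** *Let $k$ and $\mathscr V$ be countable.*

*(i) If $k\not\subset\mathbb R$, then $\mathbb C_{\mathscr V,k}$ is quasiminimal. Moreover, there is a countable algebraically closed field $K_0\subset\mathbb C$ such that the automorphism group of $\mathbb C_{\mathscr V,k}$ over $K_0$ has cardinality $2^{2^{\aleph_0}}$ and is transitive on $\mathbb C\setminus K_0$.*

*(ii) If $k\subset\mathbb R$ and $\mathscr V$ contains the $H^1$ of the Legendre family, then $\mathbb R$ is definable in $\mathbb C_{\mathscr V,k}$.*

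The content is in part (i); part (ii) is a simple observation showing that the hypothesis on $k$ is optimal. No period conjecture is assumed.

The theorem has a consequence that does not mention logic. Let $\mathfrak G_k$ be the group of field automorphisms $\sigma$ of $\mathbb C$ such that, for every smooth quasi-projective complex variety $X$, the $\sigma$-linear isomorphism $H^*_{\rm dR}(X)\to H^*_{\rm dR}(X^\sigma)$ carries $H^*(X^{\rm an},k)$ onto $H^*((X^\sigma)^{\rm an},k)$.

**Corollary 1.2.** *Let $k\subset\mathbb C$ be a countable field. If $k\subset\mathbb R$, then $\mathfrak G_k$ contains at most the identity and complex conjugation. Otherwise, for instance for $k=\mathbb Q(i)$, the group $\mathfrak G_k$ has cardinality $2^{2^{\aleph_0}}$ and has an orbit in $\mathbb C$ with countable complement.*

Quasiminimality of analytic expansions of $\mathbb C$ goes back to Zilber's conjecture that $(\mathbb C,+,\cdot,\exp)$ is quasiminimal [Zi]. Bays and Kirby [BK] reduced this conjecture to the solvability of certain exponential equations. Kirby [Ki3] proved it for the exponential function "blurred" by a countable dense group, and Gallinaro and Kirby [GK] proved it for the multivalued complex powers. Aslanyan and Kirby [AK] treated the $j$-function blurred by $\mathrm{GL}_2(C)$, for a suitably chosen countable algebraically closed field $C$. In the opposite direction, entire functions can destroy quasiminimality [Dem, Fr].

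Theorem 1.1 treats abelian integrals, polylogarithms and the periods of all families over $\overline{\mathbb Q}$ in a single structure. Even for the Legendre family it goes beyond the quasiminimality theorem of [AK]: the relation $\{(z,j(gz)): g\in\mathrm{GL}_2(k),\ \mathrm{Im}\,gz>0\}$ gives a quasiminimal structure for every countable $k\not\subset\mathbb R$. We do not prove Zilber's conjecture itself. The graph of $\exp$ records the *integral* periods of the Kummer variation, whereas our argument needs a dense field of coefficients.

The proof is a back-and-forth argument whose framework comes from earlier work. We define a closure operator by differentials as in [Ki1]. We work over a closed subfield as in [BK], so that an Ax–Schanuel theorem can replace the period conjecture. The version needed is the one for flat frames due to Blázquez-Sanz, Casale, Freitag and Nagloo [BCFN] and to Bakker and Tsimerman [BT]. This material occupies Sections 2–4.

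In Section 5 we reduce to lifting a point along a dominant map of varieties of frames. Lifts are produced by openness and density, as in [Ki3, AK, ES]. Since $k$ need not be algebraically closed, surjections of monodromy groups need not be surjective on $k$-points. We deal with this by recording a holonomy in the simply connected cover.

The main difficulty is to make the lift generic. For the exponential function, a weak Zilber–Pink theorem confines the bad lifts to a proper subvariety. This is false here. On the variety of pairs of framed elliptic curves with equal period ratios, each modular correspondence produces bad lifts, and together they are Zariski dense.

We proceed in two steps. In Section 6 we attach to a bad lift a rational Hodge tensor on the square of the variety. We show that it lies in a translate of one of finitely many fixed linear spaces. In Section 7 we use the embeddings of $k$ into $\mathbb C$ to find translates containing no such tensor. Section 8 completes the proof of quasiminimality, and Section 9 constructs the automorphisms.

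## 2. Monodromy and Hodge loci

From now on, a *variation* is an admissible, graded-polarizable, integral variation of mixed Hodge structures on a smooth irreducible quasi-projective variety. Variations are stable under pull-backs, tensor operations, subobjects and quotients. The flat bundle has a unique algebraic structure for which the connection has regular singularities, and both filtrations are algebraic [De1, SZ, Ka].

Let $\mathbb V$ be a variation on $V$ and let $y\in V$. Let $H\subset\mathrm{GL}(\mathbb V_{y}\otimes\mathbb Q)$ be the Zariski closure of the monodromy group, $H^\circ$ its identity component, and $\mathfrak h$ its Lie algebra.

**Theorem 2.1** (Deligne, André; [De2, §4.2], [An, §5]). *The algebra $\mathfrak h$ is a mixed Hodge substructure of $\mathrm{End}\,\mathbb V_y$ of weights $\le0$, and $\mathfrak h/W_{-1}\mathfrak h$ is semisimple.*

The first assertion follows from the normality of $H^\circ$ in the generic Mumford–Tate group. By the second, $H^\circ$ is an extension of a semisimple group by a unipotent group. In particular it has no nontrivial character, and its abelianization is a vector group.

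**Theorem 2.2** (fixed part, [SZ, §4]). *If the monodromy of $\mathbb V$ is trivial, then its Hodge filtration is flat.*

A *Hodge class of type $(j,j)$* is a rational vector in $W_{2j}\cap F^j$.

**Theorem 2.3** ([CDK, BPS]). *Each connected component of the space of pairs $(y,e)$, where $e\in\mathbb V_y$ is an integral Hodge class of type $(j,j)$, is an algebraic variety finite over $V$.*

**Corollary 2.4.** *If a local flat rational section $e$ is a Hodge class along a connected complex submanifold that is Zariski dense in $V$, then $H^\circ$ fixes $e$.*

*Proof.* We may take $e$ integral. By Theorem 2.3, an irreducible component of the space of Hodge classes containing the given submanifold is finite and surjective over $V$. It is therefore a whole connected component of the étalé space of $\mathbb V$. So the monodromy orbit of $e$ is finite. ∎

**Lemma 2.5.** *Let $Y$ be a multivalued flat frame of $\mathbb V$, and use it to view $H$ in $\mathrm{GL}_r$. Then $Y\cdot H(\mathbb C)$ is Zariski closed in the frame bundle of $\mathcal V$.*

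*Proof.* By Chevalley's theorem, $H$ is the stabilizer of a line in a tensor construction. This line defines a flat subbundle, which is algebraic because the singularities are regular [De1]. The set $Y\cdot H(\mathbb C)$ consists of the frames sending the line to this subbundle. ∎

## 3. Frames and the closure operator

Until the end of the proof of Theorem 1.1(i), $k\not\subset\mathbb R$ and $\mathscr V$ are fixed and countable. Choose a countable algebraically closed field $F\supset k$ over which the bases, connections and filtrations of all members of $\mathscr V$ are defined.

### 3.1. Configurations

Let $\mathbb V\in\mathscr V$ have connection $d-A$. A point $(s,\phi)\in S\times\mathrm{GL}_r(\mathbb C)$ is a *$k$-frame* if $\phi(k^r)=\mathbb V_s\otimes k$. On $S\times\mathrm{GL}_r$ we have the algebraic matrix of $1$-forms
$$\omega=\phi^{-1}(d\phi-A\phi).$$
If $Y$ is a local flat frame and $\delta=Y^{-1}\phi$, then
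$$\omega=\delta^{-1}d\delta. \tag{3.1}$$
If $Y$ is moreover a $k$-frame, the $k$-frames are the points where $\delta\in\mathrm{GL}_r(k)$.

**Definition 3.1.** A *configuration* is a finite list $p=(x;(s_1,\phi_1),\dots,(s_n,\phi_n))$, where $x\in\mathbb C^a$ and each $(s_i,\phi_i)$ is a $k$-frame of some $\mathbb V_i\in\mathscr V$. An *extension* of $p$ is obtained by adding numbers and $k$-frames to the list.

We view $p$ as a point of $P=\mathbb C^a\times\prod_i(S_i\times\mathrm{GL}_{r_i})$. On $P$, the letters $\mathbb V,\phi,\omega$ denote the direct sums over $i$, and $r=\sum r_i$.

Let $K\supset F$ be an algebraically closed subfield of $\mathbb C$. The *locus* $V$ of $p$ over $K$ is the smooth part of the smallest $K$-subvariety of $P$ containing $p$. A *$K$-open* subset of $V$ is a nonempty Zariski open subset defined over $K$. It contains every $K$-generic point of $V$, and in particular $p$.

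Let $V^\circ$ be the $K$-open set where $\omega|_V$ has maximal rank. By (3.1), the kernel of $\omega$ defines a foliation of $V^\circ$, whose leaves are locally the fibres of $\delta$. We write $M_y$ for a small connected piece of the leaf through $y$.

### 3.2. The closure operator

Pulling $\omega$ back along a configuration $p\colon\mathrm{Spec}\,\mathbb C\to P_F$ gives a matrix with entries in the space of Kähler differentials $\Omega_{\mathbb C/F}$. Let $\Omega$ be the quotient of $\Omega_{\mathbb C/F}$ by the $\mathbb C$-span of all these entries, for all $p$. For $X\subset\mathbb C$ put
$$\mathrm{cl}(X)=\{a\in\mathbb C:\ da\in\langle dx: x\in X\rangle\ \text{in }\Omega\}.$$
This is a pregeometry, being the pull-back of linear span. Its closed sets are algebraically closed fields containing $F$.

For $K$, $p$ and $V$ as above, put
$$\Omega_K=\Omega/\langle dK\rangle,\qquad \Omega_K(p)=T_p^*V/\langle\text{entries of }\omega\rangle,\qquad \ell(p)=\dim\Omega_K(p).$$
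Thus $\ell(p)$ is the dimension of the leaves of $V^\circ$. Since $T_p^*V=\Omega_{K(p)/K}\otimes_{K(p)}\mathbb C$, the space $\Omega_K$ is the direct limit of the $\Omega_K(p)$ over all configurations.

**Lemma 3.2.** *The closure of a countable set is countable.*

*Proof.* Let $K\supset F$ be countable and algebraically closed, and let $a\in\mathrm{cl}(K)$. Then $a$ is a coordinate of a configuration $p$ with $da=0$ in $\Omega_K(p)$. As $p$ is generic in its locus $V$, this coordinate function is constant on each leaf of $V^\circ$. The configurations in $V^\circ$ lie on countably many leaves, because locally they are given by $\delta\in\mathrm{GL}_r(k)$. There are countably many choices of $V$ and of the coordinate, hence countably many possible $a$. ∎

It follows that a basis of $\mathbb C$ for $\mathrm{cl}$ has cardinality $2^{\aleph_0}$.

## 4. Ax–Schanuel and holonomy

In Sections 4–8, $K$ is a countable closed set. The following is a form of the Ax–Schanuel theorem of [BCFN, BT]. We include the proof, which follows [BCFN].

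**Proposition 4.1.** *Let $p$ be a configuration with locus $V$ over $K$. Let $H\subset\mathrm{GL}_r$ be the Zariski closure of the monodromy group of $\mathbb V|_V$, written in the frame $\phi(p)$.*

*(i) $M_p$ is Zariski dense in the complex variety $V$.*

*(ii) $H$ is connected, and $\omega(T_yV)=\mathfrak h$ for every $y\in V^\circ$. In particular $\dim V=\dim H+\ell(p)$.*

*Proof.* (i) Let $\xi_1,\dots,\xi_\ell$ be rational vector fields defined over $K$ that span the foliation. If $f\in K(V)$ is killed by all $\xi_i$, then $d(f(p))=0$ in $\Omega_K$. As $K$ is closed, $f(p)\in K$, so $f\in K$.

Suppose that a nonzero function $g=\sum_{i=1}^n c_if_i$, with $c_i\in\mathbb C$ and $f_i\in K(V)$, vanishes on $M_p$ near $p$. Take $n$ minimal, so that the $c_i$ are linearly independent over $K$, and normalize $f_1=1$. Each $\xi_jg$ vanishes on $M_p$ and has a shorter expression, so it is zero. Hence all $\xi_jf_i$ vanish and all $f_i$ lie in $K$. Then $g$ is a nonzero constant, a contradiction.

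(ii) Let $Y$ be the multivalued flat frame with $Y(p)=\phi(p)$, and let $\delta=Y^{-1}\phi$. By Lemma 2.5, the subset of $V$ where $\delta\in H$ is Zariski closed. It contains $M_p$, so it is $V$. Thus $\omega$ takes values in $\mathfrak h$, and on the universal cover of $V$ the map $\delta$ takes values in $H^\circ$. Its values above $p$ form the monodromy group, so $H=H^\circ$.

Near $p$ the map $\delta$ is a submersion onto a submanifold $\Sigma$ of $H$, and $\omega(T_yV)=\delta(y)^{-1}T_{\delta(y)}\Sigma$. This subspace is constant along $M_p$ and depends algebraically on $y\in V^\circ$. By (i) it equals a fixed subspace $\mathfrak l$.

The equation $d\omega=-\om\wedge\om$, where $\om=\omega|_V$, shows that $\mathfrak l$ is a Lie subalgebra. So $\delta$ takes values in the corresponding connected Lie subgroup $L$. This subgroup contains the monodromy group, so it is Zariski dense in $H$. By [Bo, 7.9] we get $[\mathfrak h,\mathfrak h]\subset\mathfrak l$. The image of $L$ in the vector group $H/[H,H]$ is a Zariski dense linear subspace. Hence $\mathfrak l=\mathfrak h$. ∎

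The group $H$ is defined over $k$, and by (ii) it depends only on $V$. Let $\widetilde H\to H$ be its simply connected cover (Lemma A.1).

For a path $c\colon[0,1]\to V$, the path $t\mapsto\delta(c(0))^{-1}\delta(c(t))$ lies in $H(\mathbb C)$ and does not depend on $Y$. Lift it to $\widetilde H(\mathbb C)$ starting at $1$. We call the endpoint $\mathrm{hol}(c)$ the *holonomy* of $c$. It is invariant under homotopy and multiplicative under concatenation.

Parallel transport preserves $k$-frames. Therefore a path that starts at a configuration ends at a configuration if and only if its holonomy maps into $H(k)$.

## 5. Dévissage and preparation

### 5.1. Strong configurations

**Definition 5.1.** A configuration $p$ is *strong* over $K$ if $\Omega_K(p)\to\Omega_K$ is injective. Two strong configurations are *equivalent*, written $p\sim p'$, if they have the same locus $V$ and are joined by a path in $V$ with holonomy in $\widetilde H(k)$.

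This is an equivalence relation. If $p\sim p'$, then $p\mapsto p'$ defines an isomorphism $K(p)\to K(p')$ over $K$.

**Lemma 5.2.** *Every configuration $p$ has a strong extension with coordinates in $\mathrm{cl}(K\cup p)$.*

*Proof.* Choose an extension $p_1$ such that the image of $\Omega_K(p)$ in $\Omega_K(p_1)$ injects into $\Omega_K$. Choose coordinates $a_1,\dots,a_d$ of $p$ whose differentials form a basis of this image. Complete it to a basis of $\Omega_K(p_1)$ using coordinates $b_1,\dots,b_e$ of $p_1$.

The functions $(a,b)$ are local coordinates on $M_{p_1}$, and on this leaf the coordinates of $p$ depend only on $a$. Move along $M_{p_1}$, keeping $a$ fixed, to a point $p_2$ where $b\in\mathbb Q(i)^e\subset K^e$. Then $p_2$ is a configuration extending $p$.

The locus of $p_2$ lies in the closure of the locus of $p_1$, and $b$ is constant on it. Hence $\Omega_K(p_2)$ is spanned by the $da_i$, which are independent in $\Omega_K$. ∎

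### 5.2. The extension theorem

**Theorem 5.3.** *Let $p\sim p'$, and let $\hat p$ be a strong extension of $p$. Then $p'$ has a strong extension $\hat p'$ with $\hat p\sim\hat p'$.*

*Proof of quasiminimality assuming Theorem 5.3.* By Lemma 5.2 and Theorem 5.3, the isomorphisms $K(p)\to K(p')$ with $p\sim p'$ have the back-and-forth property.

They also preserve the period relations. Indeed, let $(s,v)\in\mathrm{Per}_k(\mathbb V)$ have coordinates in $K(p)$. Write $v=\phi c$, with $\phi$ a $k$-frame at $s$ and $c\in k^r$. Apply Theorem 5.3 to a strong extension of $p$ containing the frame $(s,\phi)$. The resulting isomorphism fixes $c$ and sends $(s,\phi)$ to a $k$-frame. So it sends $(s,v)$ into $\mathrm{Per}_k(\mathbb V)$. The converse follows by symmetry.

Now let $a,a'\in\mathbb C\setminus K$. As configurations without frames they are strong, with locus the affine line, and $a\sim a'$. They therefore satisfy the same formulas over $K$. A set definable over $K$ is thus contained in $K$ or contains $\mathbb C\setminus K$. By Lemma 3.2, any finite set of parameters lies in a countable closed $K$. ∎

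### 5.3. Two reductions

**Lemma 5.4.** *It suffices to prove Theorem 5.3 when $\Omega_K(p)\to\Omega_K(\hat p)$ is bijective and all frames of $\hat p$ are $\mathbb Q$-frames.*

*Proof.* The map is injective because $p$ is strong. Choose coordinates $b=(b_1,\dots,b_e)$ of $\hat p$ whose differentials give a basis of the cokernel. Choose $b'\in\mathbb C^e$ that is $\mathrm{cl}$-independent over $K\cup p'$. Then $(p,b)$ and $(p',b')$ are strong, have locus $V\times\mathbb C^e$, and are equivalent. Replace $p,p'$ by them.

For the second condition, multiply each $\phi_i$ on the right by a fixed element of $\mathrm{GL}_{r_i}(k)$. This is a change of coordinates over $k$. It preserves configurations and conjugates $\omega$, $H$ and the holonomy. ∎

We make these assumptions from now on. Let $\hat V$ be the locus of $\hat p$, let $\hat\omega$ and $\hat H$ be its form and its group, and let $\pi\colon\hat V\dashrightarrow V$ be the projection. Since $\pi$ is dominant, Proposition 4.1 shows that $\hat H\to H$ is surjective.

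Let $G$ be the simply connected cover of $\hat H$, and let $N$ be the kernel of $G\to\widetilde H$. Both are connected $\mathbb Q$-groups by Lemma A.1. Their Lie algebras $\mathfrak n\subset\mathfrak g$ lie in $\mathfrak{gl}_r$, where $r$ now denotes the rank for $\hat p$.

**Proposition 5.5.** *Let $U\subset\hat V^\circ$ be $K$-open. There are $\gamma\in G(k)$ and a nonempty open set $O\subset N(\mathbb C)\gamma$ with the following property. Every $h\in O$ is the holonomy of a path in $\hat V$ from $\hat p$ to a point $y_h\in U$ with $\pi(y_h)=p'$.*

*Proof.* By Lemma 5.4, we may shrink $U$ so that $\pi\colon U\to V^\circ$ is a submersion mapping $\ker\hat\omega$ isomorphically onto $\ker\omega$. By Proposition 4.1(ii) and the snake lemma,
$$\hat\omega\colon\ker d\pi\longrightarrow\mathfrak n \tag{5.1}$$
is an isomorphism at every point of $U$.

Over a $K$-open set $U_1\subset V$, the map $U\to V$ is a differentiable fibre bundle. To see this, compactify over $K$ with a normal crossings boundary and apply generic smoothness and Ehresmann's theorem.

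Both $p$ and $p'$ lie in $U_1$. Move a path witnessing $p\sim p'$ into $U_1$ by a homotopy, and lift it to $U$ starting at $\hat p$. The holonomy $h_0\in G(\mathbb C)$ of the lift maps into $\widetilde H(k)$. By Lemma A.1(ii), we have $h_0\in N(\mathbb C)\gamma$ for some $\gamma\in G(k)$.

Now move the endpoint inside the fibre $\pi^{-1}(p')$. By (5.1), the holonomy covers a neighbourhood of $h_0$ in $N(\mathbb C)\gamma$. ∎

For $h\in O\cap N(k)\gamma$, the point $y_h$ is a configuration extending $p'$. It remains to choose $h$ so that $y_h$ is $K$-generic in $\hat V$.

## 6. Genericity of the lift: Part 1

Consider the full exterior algebra $E=\bigwedge(\mathfrak{gl}_r\oplus\mathfrak{gl}_r)$. It is a $\mathbb Q$-representation of $G\times G$, on which we also let $G$ act diagonally.

At a point $(y_1,y_2)\in\hat V\times\hat V$, the frames $\phi(y_1),\phi(y_2)$ identify $E_{\mathbb C}$ with the complexified fibre of the variation $\bigwedge(\mathrm{pr}_1^*\mathrm{End}\,\mathbb V\oplus\mathrm{pr}_2^*\mathrm{End}\,\mathbb V)$. Let $E^j(y_1,y_2)\subset E_{\mathbb C}$ correspond to $W_{2j}\cap F^j$. These spaces form an algebraic subbundle defined over $K$. Put
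$$E^j=\bigcap_{y_1,y_2\in\hat V}E^j(y_1,y_2).$$
Only finitely many $j$ give nonzero spaces.

**Lemma 6.1.** *(i) Every rational vector in $E^j$ is fixed by $G\times G$.*

*(ii) There is a $K$-open set $U\subset\hat V^\circ$ such that, for all $y\in U$ and all $j$,*
$$E^j=\bigcap_{y_1,y_2\in M_y}E^j(y_1,y_2). \tag{6.1}$$

*Proof.* (i) Along $M_{\hat p}$ the frame $\phi$ is flat and rational. So a rational vector of $E^j$ defines a flat rational section that is a Hodge class along $M_{\hat p}\times M_{\hat p}$. This submanifold is Zariski dense by Proposition 4.1(i), and Corollary 2.4 applies.

(ii) Take an affine $K$-open set $U_0$ on which the foliation is spanned by regular vector fields defined over $K$. On $U_0\times U_0$, the subbundle $E^j(\cdot,\cdot)$ is cut out by linear forms with coefficients in $K[U_0\times U_0]$.

Differentiate these forms repeatedly along the foliation, in either factor. The right side of (6.1) is the common kernel of all the resulting forms at $(y,y)$. Its dimension is therefore minimal on a $K$-open set. It always contains $E^j$, and it equals $E^j$ for $y=\hat p$ by Zariski density. ∎

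We apply Proposition 5.5 with this $U$. Call $e\in E_{\mathbb C}$ *exceptional* if its stabilizer $\mathfrak g_e$ for the diagonal action satisfies
$$\mathfrak g_e\ne\mathfrak g\qquad\text{and}\qquad\mathfrak g_e+\mathfrak n=\mathfrak g. \tag{6.2}$$

**Proposition 6.2.** *Let $h\in O\cap N(k)\gamma$. If $y_h$ is not $K$-generic in $\hat V$, then some $hE^j$ contains an exceptional rational vector.*

*Proof.* Write $y=y_h$. Let $Z$ be its locus and let $\mathfrak h_Z=\hat\omega(T_yZ)\subset\mathfrak g$.

*The monodromy of $Z$.* Since $p'$ is strong, $\Omega_K(p')$ injects into $\Omega_K(y)$. So the leaf of $Z$ through $y$ has dimension at least $\ell(p')=\ell(\hat p)$. It therefore coincides near $y$ with the leaf $M_y$ of $\hat V$.

As $\dim Z<\dim\hat V$, Proposition 4.1(ii) gives $\mathfrak h_Z\ne\mathfrak g$. As $Z$ dominates $V$, it also gives $\mathfrak h_Z+\mathfrak n=\mathfrak g$.

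Let $Y$ be the rational flat frame near $y$ obtained by transporting $\phi(\hat p)$ along the path of Proposition 5.5. Then $\phi=Yh$ on $M_y$. In the frame $Y$, the monodromy Lie algebra of $Z$ is
$$\mathfrak m=\mathrm{Ad}(h)\,\mathfrak h_Z.$$
Thus $\mathfrak m$ is defined over $\mathbb Q$, with $\mathfrak m\ne\mathfrak g$ and $\mathfrak m+\mathfrak n=\mathfrak g$.

*The tensor.* Let $\mathfrak q$ be the normalizer of $\mathfrak m$ in $\mathfrak{gl}_r$, and put
$$\mathfrak d=\{(a,b)\in\mathfrak q\oplus\mathfrak q:\ a-b\in\mathfrak m\}.$$
Let $e\in E_{\mathbb Q}$ span the top exterior power of $\mathfrak d$.

By Theorem 2.1, $\mathfrak m$ defines a subvariation of $\mathrm{End}\,\mathbb V|_Z$. So does $\mathfrak q$, which is the kernel of the bracket map $\mathrm{End}\,\mathbb V\to\mathrm{Hom}(\mathfrak m,\mathrm{End}\,\mathbb V/\mathfrak m)$.

The Zariski closure of the monodromy of $Z$ is connected and $[\mathfrak m,\mathfrak q]\subset\mathfrak m$. Hence $\mathfrak q/\mathfrak m$ has trivial monodromy. By Theorem 2.2, parallel transport in $\mathfrak q/\mathfrak m$ between points $y_1,y_2\in M_y$ is an isomorphism of mixed Hodge structures.

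The space $\mathfrak d$ is the preimage of the graph of this isomorphism. So it is a mixed Hodge substructure at $(y_1,y_2)$, and $e$ is a Hodge class along $M_y\times M_y$, of some type $(j,j)$. Passing from the frame $Y$ to the frame $\phi$ and using (6.1), we obtain $h^{-1}e\in E^j$.

*The tensor is exceptional.* The algebraic monodromy group of $Z$, acting diagonally, preserves $\mathfrak d$. It has no nontrivial character, so it fixes $e$. Therefore $\mathfrak g_e\supset\mathfrak m$ and $\mathfrak g_e+\mathfrak n=\mathfrak g$.

Suppose that $\mathfrak g_e=\mathfrak g$. Then $e=h^{-1}e$ is a rational vector of $E^j$. By Lemma 6.1(i), $\mathfrak d$ is stable under $\mathfrak g\oplus0$. Applying this to the elements $(a,a)$ with $a\in\mathfrak q$ gives
$$[\mathfrak g,\mathfrak q]\subset\mathfrak m. \tag{6.3}$$
In particular $\mathfrak g$ normalizes $\mathfrak m$. So $\mathfrak g\subset\mathfrak q$, and $[\mathfrak g,\mathfrak g]\subset\mathfrak m$.

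Let $w$ be the endomorphism of $\mathbb V_y\otimes\mathbb C$ acting by $a+b$ on the piece $I^{a,b}$ of Deligne's bigrading. The operator $\mathrm{ad}\,w$ preserves every mixed Hodge substructure of $\mathrm{End}\,\mathbb V_y$ and splits its weight filtration. Hence $w\in\mathfrak q_{\mathbb C}$ and $[w,\mathfrak g_{\mathbb C}]=W_{-1}\mathfrak g_{\mathbb C}$.

By (6.3), $\mathfrak m$ contains $[\mathfrak g,\mathfrak g]+W_{-1}\mathfrak g$. This sum is $\mathfrak g$ by Theorem 2.1, a contradiction. ∎

## 7. Genericity of the lift: Part 2

The next statement is purely group-theoretic. It is the only place where $k\not\subset\mathbb R$ is used.

**Proposition 7.1.** *Let $G$ be a connected linear $\mathbb Q$-group, $N$ a connected normal $\mathbb Q$-subgroup, and $E$ a $\mathbb Q$-representation. Let $E^j\subset E_{\mathbb C}$ be finitely many subspaces all of whose rational vectors are fixed by $G$.*

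*For every $\gamma\in G(k)$, each nonempty open set $O\subset N(\mathbb C)\gamma$ contains an $h\in N(k)\gamma$ such that no $hE^j$ contains a rational vector satisfying (6.2).*

*Proof.* If $e$ is rational and $h\in G(k)$, then $h^{-1}e$ is $k$-rational. So we may replace each $E^j$ by the span of its $k$-rational vectors. Choose a finitely generated field $k_1\subset k$, not contained in $\mathbb R$, over which $\gamma$ and all the $E^j$ are defined.

For an embedding $\sigma\colon k_1\to\mathbb C$, write $E^{j,\sigma}$ for the conjugate of $E^j$. The space $\bigcap_\sigma E^{j,\sigma}$ is stable under $\mathrm{Aut}(\mathbb C)$, so it is spanned by rational vectors. These lie in $E^j$ and are therefore fixed by $G$. Choose distinct embeddings $\sigma_1,\dots,\sigma_n$ that already give this intersection for every $j$.

For $g=(g_i)\in G(\mathbb C)^n$, put
$$I_j(g)=\bigcap_{i=1}^n g_iE^{j,\sigma_i}.$$
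This space contains $I_j(1)$, since $G$ fixes $I_j(1)$ pointwise. By semicontinuity, it equals $I_j(1)$ on a nonempty Zariski open subset of $G^n$.

Let $B_j$ be the constructible set of those $g$ for which $I_j(g)$ contains an exceptional vector. It misses this open subset, so it has empty interior.

*Claim. For every coset $X$ of $N^n$ in $G^n$, the set $B_j\cap X$ is not Zariski dense in $X$.*

Suppose that it is dense. By constructibility, there are a nonempty analytic open set $X'\subset X$ and a holomorphic choice of exceptional vectors $e(x)\in I_j(x)$ for $x\in X'$. Shrink $X'$ so that $\dim\mathfrak g_{e(x)}$ is constant. By (6.2), after shrinking again, there are linear sections
$$\xi_x\colon\mathfrak g/\mathfrak n\longrightarrow\mathfrak g_{e(x)}$$
of the quotient map, depending holomorphically on $x$.

The map
$$X'\times(\mathfrak g/\mathfrak n)^n\longrightarrow G^n,\qquad(x,t)\longmapsto\big(\exp(\xi_xt_i)\,x_i\big)_i$$
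has bijective differential along $t=0$. Each $\exp(\xi_xt_i)$ fixes $e(x)$, so the image lies in $B_j$. Then $B_j$ has an interior point, a contradiction. This proves the claim.

The group $N$ is unirational over $\mathbb Q$ [Bo, 18.2]. Let $\nu\colon\mathbb A^a\dashrightarrow N$ be a dominant rational map over $\mathbb Q$. By the claim, there is a nonempty Zariski open set $T\subset(\mathbb C^a)^n$ on which $\big(\nu(t_i)\,\sigma_i(\gamma)\big)_i$ is defined and lies outside every $B_j$. Let $O'\subset\mathbb C^a$ be the nonempty open set on which $\nu(t)\gamma$ is defined and lies in $O$.

By the linear independence of field embeddings, there is a finite-dimensional $\mathbb Q$-subspace $L\subset k_1$ such that
$$(\sigma_1,\dots,\sigma_n)\colon L\otimes\mathbb C\to\mathbb C^n$$
is surjective. Enlarge $L$ to contain $1$ and a non-real number. Then $L\otimes\mathbb R\to\mathbb C$ is surjective too.

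The points of $L^a\cap O'$ are thus the rational points of a nonempty open subset of $(L\otimes\mathbb R)^a$. They are Zariski dense in $(L\otimes\mathbb C)^a$. So some $t\in L^a\cap O'$ satisfies $(\sigma_it)_i\in T$.

Put $h=\nu(t)\gamma$. A rational vector of $hE^j$ lies in $\sigma_i(h)E^{j,\sigma_i}$ for every $i$. Since $(\sigma_ih)_i\notin B_j$, it is not exceptional. ∎

## 8. End of the proof

*Proof of Theorem 5.3.* Make the reductions of Lemma 5.4. Take $U$ from Lemma 6.1(ii), and $\gamma$ and $O$ from Proposition 5.5. By Lemma 6.1(i), Proposition 7.1 applies. It gives $h\in O\cap N(k)\gamma$ such that no $hE^j$ contains an exceptional rational vector.

By Proposition 6.2, the configuration $\hat p'=y_h$ has locus $\hat V$. Hence $\Omega_K(p')\to\Omega_K(\hat p')$ is bijective, as it is for $p$ and $\hat p$. So $\hat p'$ is strong. It is joined to $\hat p$ by a path with holonomy $h\in G(k)$, so $\hat p\sim\hat p'$. ∎

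This completes the proof of quasiminimality in Theorem 1.1(i).

*Proof of Theorem 1.1(ii).* Let $\eta$ be the algebraic section $dx/y$ of the $H^1$ of the Legendre family. The set of $k$-frames $(s,\phi)$ is definable. The two coordinates of $\phi^{-1}\eta(s)$ are the periods of $\eta(s)$ along a basis of homology with coefficients in $k$. Their ratio ranges over $\mathrm{GL}_2(k)\cdot\{\mathrm{Im}\,\tau>0\}$. For $k\subset\mathbb R$, this set is $\mathbb C\setminus\mathbb R$. ∎

## 9. Automorphisms

We return to $k\not\subset\mathbb R$ and put $K_0=\mathrm{cl}(\emptyset)$. Loci, strongness and equivalence are now taken over $K_0$ unless another field is named.

A partial map of a structure is *type-preserving* if it preserves quantifier-free types. We use the theorem on quasiminimal pregeometry structures in the following form.

**Theorem 9.1** ([BHHKK, Ki2]). *Consider a structure in a countable language, with an infinite-dimensional pregeometry $\mathrm{cl}$ in which finite sets have countable closure. Assume the following.*

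*(a) Whether $a\in\mathrm{cl}(b)$ depends only on the quantifier-free type of the finite tuple $(a,b)$.*

*(b) A type-preserving bijection $K\to K'$ between countable closed sets remains type-preserving when extended by $a\mapsto a'$, for any $a\notin K$ and $a'\notin K'$.*

*(c) Let $K,K'$ be countable closed sets, or both empty. Let $b$ be finite, and let $\sigma$ be a type-preserving map on $K\cup b$ with $\sigma K=K'$. Then $\sigma$ has a type-preserving extension to any $a\in\mathrm{cl}(K\cup b)$.*

*Then every bijection between two bases extends to an automorphism.*

Call a configuration *reduced* if every loop in its locus, based at the configuration, has holonomy in $\widetilde H(k)$. If $p$ is reduced and $p\sim p'$, then *every* path from $p$ to $p'$ has holonomy in $\widetilde H(k)$.

**Lemma 9.2.** *Every configuration $p$ becomes reduced after adjoining finitely many numbers algebraic over $K_0(p)$. Adjoining such numbers preserves both strongness and reducedness.*

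*Proof.* The holonomies of loops form a finitely generated group that maps into $H(k)$. By Lemma A.1(iv), the loops with holonomy in $\widetilde H(k)$ form a subgroup of finite index in $\pi_1(V,p)$. The corresponding finite étale cover is defined over $K_0$, since $K_0$ is algebraically closed. Adjoin affine coordinates of its base point.

For the last assertion, adjoining algebraic numbers changes neither $\Omega_{K_0}(p)$ nor $H$. Loops in the new locus project, after a small homotopy, to loops in the old one. ∎

*Proof of the remaining assertion of Theorem 1.1(i).* For finite tuples, write $b\equiv b'$ if they occupy the same positions in two equivalent strong configurations. By Lemma 5.2 and Theorem 5.3, this is an equivalence relation with the back-and-forth property. It has countably many classes, because there are countably many loci and $H(k)$ has countable preimage in $\widetilde H(\mathbb C)$.

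If $p$ is strong and $p\equiv p'$, then $p'$ is strong and $p\sim p'$. Indeed, strongness of a subconfiguration of a strong configuration can be read off from the locus, and the connecting path projects.

Give $\mathbb C$ one predicate for each $\equiv$-class. By Section 5.2, the automorphisms of this structure are automorphisms of $\mathbb C_{\mathscr V,k}$ over $K_0$. Bases have cardinality $2^{\aleph_0}$, and every $a\notin K_0$ belongs to a basis. So it suffices to verify (a), (b) and (c).

Condition (a) holds because the linear relations in $\Omega$ between the differentials of the coordinates of a strong configuration are determined by its locus.

For (b), Lemma 5.2 places each finite subset of $K$ in a strong configuration $p_0$ with coordinates in $K$. If $p_0'$ is its image, then $(p_0,a)\sim(p_0',a')$.

Condition (c) for empty $K$ is the back-and-forth property. Assume now that $K$ is closed. Choose a configuration $q$ containing $(b,a)$, strong over $K$, with coordinates in $\mathrm{cl}(K\cup b)$. Let $c\subset b$ be a basis of $b$ over $K$, so that $dc$ is a basis of $\Omega_K(q)$.

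Choose a strong $p_0$ in $K$ such that the locus of $q$ over $K$ is defined over $F_0=K_0(p_0)$. For every strong extension $p_1$ of $p_0$ in $K$, the space $\Omega_{K_0}(p_1,q)$ is spanned by $\Omega_{K_0}(p_1)$ and $dc$. So $(p_1,q)$ is strong.

Using Lemma 9.2, adjoin algebraic numbers to $q$ to make $(p_0,q)$ reduced. Then adjoin algebraic numbers to $p_0$ so that the locus of $q$ over $K$ is again defined over $F_0$. Choose $q'$, containing $\sigma b$ in the position of $b$, such that
$$(p_0,q)\sim(\sigma p_0,q').$$

We show that $F_0'(q')$ and $K'$ are linearly disjoint over $F_0'=\sigma F_0$. Linear forms on $\Omega_K$ are derivations of $\mathbb C$ that kill $K$ and $\omega$. Choose such derivations $D_i$ dual to $dc$. By (a), we can likewise choose derivations $D_i'$ over $K'$ dual to $d(\sigma c)$.

The restrictions of the $D_i$ to $F_0(q)$ are determined by linear equations over $F_0(q)$. They therefore preserve this field, and they correspond to the $D_i'$ under $F_0(q)\cong F_0'(q')$. Their common constants in $F_0(q)$ form the field $F_0(q)\cap K=F_0$. Hence the constants of the $D_i'$ in $F_0'(q')$ form $F_0'$. A differential field is linearly disjoint over its constants from the constants of any extension. This gives the assertion.

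Consequently, for every reduced strong extension $p_1$ of $p_0$ in $K$, the configurations $(p_1,q)$ and $(\sigma p_1,q')$ have the same locus. Both are strong, by the spanning argument above. Join them by a path that projects into the loci of $p_1$ and of $(p_0,q)$.

Both projections have $k$-rational holonomy, by reducedness. By Lemma A.1(iii), so does the path itself. Thus $(p_1,q)\sim(\sigma p_1,q')$. Such configurations $p_1$ exhaust $K$, which proves (c). ∎

*Proof of Corollary 1.2.* Suppose that $k\subset\mathbb R$. By the proof of Theorem 1.1(ii), every element of $\mathfrak G_k$ preserves $\mathbb C\setminus\mathbb R$. It is therefore the identity or complex conjugation.

Suppose that $k\not\subset\mathbb R$. There are countably many smooth quasi-projective families defined over $\overline{\mathbb Q}$. After shrinking the base, the cohomology of each family, modulo torsion, is a variation whose flat bundle is the relative de Rham cohomology [De1, SZ, EZ]. Shrink further, trivialize these bundles over $\overline{\mathbb Q}$, and let $\mathscr V$ be the resulting collection.

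Every smooth quasi-projective $X$ is the fibre of one of these families at a $\overline{\mathbb Q}$-generic point $s$. If $\sigma$ fixes $\overline{\mathbb Q}$, then $X^\sigma$ is the fibre at $\sigma s$, and the de Rham isomorphism applies $\sigma$ to coordinates. So $\mathfrak G_k$ contains all automorphisms of $\mathbb C_{\mathscr V,k}$ over $K_0$. Now apply Theorem 1.1(i). ∎

## Appendix A. Simply connected covers

**Lemma A.1.** *Consider connected linear groups over $k\subset\mathbb C$ that are extensions of a semisimple group by a unipotent group.*

*(i) Each such $H$ has a functorial central $k$-isogeny $\widetilde H\to H$ with $\widetilde H(\mathbb C)$ simply connected.*

*(ii) If $H'\to H$ is surjective, then $\widetilde H'\to\widetilde H$ has connected kernel and is surjective on $k$-points.*

*(iii) If $H\subset H_1\times H_2$ surjects onto both factors, then $\widetilde H\to\widetilde H_1\times\widetilde H_2$ is injective.*

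*(iv) If $\Gamma\subset\widetilde H(\mathbb C)$ is finitely generated and maps into $H(k)$, then $\Gamma\cap\widetilde H(k)$ has finite index in $\Gamma$.*

*Proof.* (i) Take a Levi decomposition $H=R\rtimes L$ over $k$, with $R$ unipotent. Put $\widetilde H=R\rtimes\widetilde L$, where $\widetilde L$ is the simply connected cover of $L$.

(ii) The image of a Levi decomposition of $H'$ is a Levi decomposition of $H$. The map $R'\to R$ has connected kernel and is surjective on $k$-points, as one sees using the exponential map. The map $\widetilde L'\to\widetilde L$ is the projection onto a direct factor.

(iii) The kernel is finite and lies in $\widetilde L$. It is the intersection of the kernels of the two maps $\widetilde L\to\widetilde L_i$. Each of these is a product of simple factors of $\widetilde L$. So their intersection is connected, hence trivial.

(iv) Let $\mu$ be the kernel of $\widetilde H(\mathbb C)\to H(\mathbb C)$. Since $\mu$ is central, the map
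$$g\longmapsto\big(g^{-1}\tau(g)\big)_{\tau\in\mathrm{Aut}(\mathbb C/k)}$$
is a homomorphism from $\Gamma$ to a product of copies of $\mu$. Its kernel is $\Gamma\cap\widetilde H(k)$. Its image is a finitely generated abelian group of finite exponent, hence finite. ∎
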